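# Cryo-CMOS multiplexer at the insertion loss limit for scalable quantum device characterisation

Claude

*Autonomous unpublished manuscript*

## Abstract

Millikelvin cryo-CMOS multiplexers allow many quantum devices to share one microwave line. Those demonstrated in the 4–8 GHz band have four ports and about 1.5 dB of insertion loss, and the loss grows when ports are added. Here we derive the exact minimum insertion loss of an $N$-port multiplexer over all passive circuits built around a given switch transistor. Addressing each port with its own transistors forces a loss that grows initially as $\sqrt N$, whereas the true minimum stays bounded. We also present a circuit with two transistors per port that reaches the large-$N$ limit over the whole band from DC to a chosen frequency. For an $R_{on}C_{off}$ product of 0.5 ps and ideal passive components, it has at most 0.44 dB loss up to 8 GHz and no leakage, independent of $N$. At 1024 ports, the conventional topology loses at least 6.3 dB under the same assumptions. All results are analytical, and no device was fabricated or simulated.

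## 1. Introduction

Statistical characterisation of superconducting resonators and qubits calls for more samples per cooldown than a dilution refrigerator has microwave lines. A multiplexer at the base temperature removes this restriction. On the output side it precedes the first amplifier, so its loss lengthens every measurement. Its lossy parts also radiate thermal noise towards the sample.

Potočnik et al. demonstrated a single-pole-4-throw (SP4T) cryo-CMOS multiplexer at 32 mK, with 1.6 dB insertion loss and 34 dB isolation at 6 GHz, and proposed extending its series-shunt circuit to arbitrary port numbers [1]. Static dissipation has since fallen from 36 µW to 0.6 µW [2] and then to 200 pW [3]. The microwave performance has changed little: the latest device has four ports, about 1.5 dB loss and more than 30 dB isolation up to 8 GHz [3]. An eight-port CMOS switch reached 1.1 dB at 4 K, but below 2 GHz [4]. Microelectromechanical SP4T switches reach less than 1 dB at the cost of mechanical actuation [5].

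It is less clear how low the loss of a large multiplexer could be. A two-state element has a figure of merit that lossless matching cannot change [6,7]. Nadarloo et al. recently extended this principle to arbitrary passive networks [8,9]. Their bound for multi-throw switches (Design Rule 5 of [8]) compares two settings at a time and therefore does not depend on $N$. It is met to leading order by a two-throw circuit.

Routing by interference is also established. It has been used in a reflective Rotman lens switch [10] and in generalised Mach–Zehnder interferometers [11]. Buzzi et al. described a photonic router in which a Walsh–Hadamard network is terminated by $\pm1$ reflectors [12]. We adopt this routing principle.

Here, we determine the minimum insertion loss for every $N$, together with its dependence on how the transistors are addressed. The limit is strictly stronger than the bound of [8] for all $N\ge3$, and we construct circuits that attain it. We then show that covering the band from DC to $f_0$ costs no more than operating at $f_0$ alone, and we derive a corresponding limit on thermal noise. To our knowledge these results are new.

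## 2. Hadamard-coded cryo-CMOS multiplexer

At a given frequency $f=\omega/2\pi$, a switch transistor has two impedances with positive real parts. Its figure of merit is [6,7]

$$\kappa=\frac{|Z_{on}-Z_{off}|}{\sqrt{\mathrm{Re}\,Z_{on}\,\mathrm{Re}\,Z_{off}}}=\frac{4\rho}{1-\rho^2},\tag{1}$$

where the second equality defines $0<\rho<1$. For the broadband design we use the common series model

$$Z_{on}=R_{on},\qquad Z_{off}=R_{on}+\frac{1}{i\omega C_{off}}.\tag{2}$$

The product $\tau=R_{on}C_{off}$ is taken to be independent of transistor width, and $\kappa=1/\omega\tau$. Numerical examples use $\tau=0.5$ ps, the product of the upper values $R_{on}=10\ \Omega$ and $C_{off}=50$ fF quoted in [1]. The "off"-state resistance is not reported there, so its value in equation (2) is an assumption, which we relax in section 3.

Let $N$ be a power of two. The multiplexer consists of a fixed network and $2N$ identical switch cells. The network has $\log_2(2N)$ layers of $N$ matched 180° hybrids. Its $2N$ front ports and $2N$ back ports are labelled by binary strings, and the transmission from front port $a$ to back port $l$ is

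$$H_{al}=(-1)^{a\cdot l}/\sqrt{2N}.$$

Front port 0 is the common port. The $N$ front ports with leading bit 1 connect to the quantum devices, and the remaining front ports have cold matched loads.

Each back port ends in a cell, which is a lossless reactance in series with one grounded transistor. To select device port $j$, transistor $l$ is turned on when $j\cdot l$ is odd. The gate signals are thus parities of the address bits, and no extra control lines are needed.

Let $f_0$ be the upper band edge and $Z_0$ the line impedance. Define $k=2\omega_0\tau$ and $Z_u=Z_0/\sqrt{1+k^2}$. The transistor width is chosen so that $C_{off}=1/(2\omega_0Z_u)$, and the series reactance is

$$Y(f)=Z_u\,\frac{T_{n-1}(f_0/f)}{T_n(f_0/f)},\qquad n\ge\frac{\sqrt{\kappa(f_0)}}{4},\tag{3}$$

where $T_n$ is the Chebyshev polynomial of the first kind. This reactance is a ladder of $n$ inductors and capacitors (supplementary material A). For $\kappa(f_0)\le64$ we can take $n=2$, which is a single parallel LC circuit.

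For $f_0=8$ GHz and $Z_0=50\ \Omega$ we have $\kappa(f_0)=39.8$. The cell is then a transistor with $R_{on}=2.51\ \Omega$ and $C_{off}=199$ fF, in series with a parallel combination of 497 pH and 398 fF.

## 3. Microwave performance

Let $\Gamma_{on}$ and $\Gamma_{off}$ be the reflection coefficients of a cell. In setting $j$ the scattering matrix between front ports is

$$S_{ab}=r\,\delta_{a,b}+g\,\delta_{a\oplus b,\,j},\qquad r=\frac{\Gamma_{off}+\Gamma_{on}}2,\quad g=\frac{\Gamma_{off}-\Gamma_{on}}2,\tag{4}$$

where $\oplus$ is bitwise addition modulo 2. The common port couples only to the selected device, and each idle device couples only to a cold load. The isolation follows from symmetry and holds at every frequency. All $N$ paths have the same complex transmission $g$.

For the cell of equation (3), with $\rho_0=\rho(f_0)=\sqrt{1+k^2}-k$, we prove in supplementary material A that

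$$\rho_0^2\le|g(f)|^2\le(1+k^2)\rho_0^2\qquad\text{for all }0\le f\le f_0.\tag{5}$$

The worst-case insertion loss is therefore $8.686\,\mathrm{arsinh}(2\omega_0\tau)$ dB, independent of $N$. In the 8 GHz example the loss lies between 0.42 and 0.44 dB, and the return loss exceeds 22 dB across the band. A design for the DC–10 GHz band of [1] has at most 0.55 dB loss.

Deviations common to all cells do not degrade the isolation. If the "off"-state resistance lies anywhere between 0 and $2R_{on}$, the loss of the unchanged 8 GHz circuit stays below 0.67 dB.

Differences between cells do cause leakage. If the reflection coefficients deviate from their nominal values with root-mean-square $\sigma$, the leakage summed over all unselected ports is at most $\sigma^2$. Hence $\sigma\le0.03$ ensures 30 dB isolation for any $N$. To first order, this accommodates a 1.5% spread in $C_{off}$.

## 4. Limits of scalable multiplexing

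We now consider every multiplexer made of finitely many two-state transistors, each with figure of merit at most $\kappa$, inside a fixed linear passive network. The network may be lossy, resonant or non-reciprocal. There are $N\ge2$ static settings, the external ports are terminated in matched loads, and $\eta$ denotes the smallest power transmission from the common port to the selected port.

The addressing scheme enters through one number $p\le1/2$, with $pN$ a positive integer: each transistor is in its less frequent state in at most $pN$ settings. In the series-shunt circuits of [1,3], a transistor takes its less frequent state only when its own port is selected, so $p=1/N$. We call this one-hot addressing. Every addressing scheme is covered by $p=\lfloor N/2\rfloor/N$. Define

$$\mu=\exp\left[2\,\mathrm{arsinh}\frac{1}{\kappa\sqrt{p(1-p)}}\right],\tag{6}$$

which equals $\rho^{-2}$ for $p=1/2$. Our main result is that every such multiplexer with perfect isolation obeys

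$$\boxed{\ \eta\le\frac{N}{1+(N-1)\mu}\ }\tag{7}$$

and that every such multiplexer, whatever its isolation, obeys

$$\eta\le\frac1N+\frac{N-1}{N\mu}.\tag{8}$$

For every $N$, $p$ and $\kappa$, each bound is attained at the given frequency by a reciprocal circuit (supplementary material B and C). The ratio of the two bounds is $1+(N-1)(\mu-1)^2/(N^2\mu)\le1+4/\kappa^2$. Giving up isolation therefore gains at most 0.011 dB in our example.

For $N=2$, equation (7) coincides with the bound of [8]. For large $N$ and unrestricted addressing it tends to $\rho^2$, which is nearly twice that loss in dB when $\kappa\gg1$. By equation (5), the circuit of section 2 reaches this value over its whole band, so no lower loss can be guaranteed for all $N$.

The broadband problem is also settled at finite size. When $N$ is a power of two and the transistors follow equation (2), the supremum of the worst-case transmission from DC to $f_0$, with perfect isolation, is exactly equation (7) evaluated at $f_0$ with $p=1/2$ (supplementary material C).

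One-hot addressing behaves differently. Its minimum loss is approximately $8.686\sqrt{N-1}/\kappa$ dB for $N\ll\kappa^2$, and equation (7) falls as $\kappa^2/4N$ for $N\gg\kappa^2$. No matching network, transistor sizing or number of transistors per port avoids this.

Trees are intermediate. Suppose the address is split into digits and each transistor follows a single digit. The optimum with perfect isolation is then the product of equation (7) over the digits, so at fixed radix the loss in dB grows as $\log N$. Table 1 compares these cases.

**Table 1**: Insertion loss in dB at 8 GHz for $\tau=0.5$ ps, perfect isolation and ideal passive components. The last row holds from DC to 8 GHz.

| Number of ports $N$ | 4 | 16 | 64 | 256 | 1024 |
|---|---|---|---|---|---|
| Previous lower bound [8] | 0.22 | 0.22 | 0.22 | 0.22 | 0.22 |
| Exact minimum, any addressing | 0.33 | 0.41 | 0.43 | 0.43 | 0.44 |
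| Exact minimum, one-hot addressing | 0.38 | 0.85 | 1.73 | 3.40 | 6.39 |
| Exact minimum, tree of one-hot SP4T stages | 0.38 | 0.77 | 1.15 | 1.53 | 1.92 |
| Circuit of section 2 | 0.44 | 0.44 | 0.44 | 0.44 | 0.44 |

The same parameter $\mu$ limits thermal noise. Suppose the transistors have thermal occupation $n_T$ and everything else has occupation $n_0$. The selected device then receives an excess occupation $\varepsilon\,(n_T-n_0)$. Averaged over the settings (supplementary material D),

$$\bar\varepsilon\ge(\mu-1)\left(\eta-\frac1N\right).\tag{9}$$

Cold attenuators count as part of the network. As long as $\eta\gg1/N$, they cannot bring the noise per transmitted signal power, $\bar\varepsilon/\eta$, appreciably below $\mu-1$.

For 1024 one-hot ports at 8 GHz and $\eta\ge0.1$, equation (9) gives $\bar\varepsilon/\eta\ge3.3$. The circuit of section 2 has $\varepsilon/\eta\le\rho_0^{-2}-1=0.106$. This is 30 times lower at equal transistor temperature, and it saturates equation (9) at $f_0$ as $N\to\infty$.

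## 5. Discussion

The measured losses in [1,3] include packaging and parasitics that our figures omit, so 0.44 dB is a design value and not an experimental record. The like-for-like comparison is table 1. It shows that the proposed circuit has no intrinsic advantage at four ports and a growing advantage at larger sizes. The limits (7)–(9) do not rely on equation (2). They allow any fixed passive parasitics and can be evaluated from measured cryogenic transistor impedances.

The main practical cost is the network of $N\log_2(2N)$ hybrids. Real hybrids have a finite band, which normally excludes DC, and equation (5) applies within that band. A uniform loss of $\ell$ dB per hybrid adds $2\ell\log_2(2N)$ dB. At 1024 ports the total stays below the 7.5 dB of five cascaded 1.5 dB SP4T devices if $\ell<0.32$ dB. It stays below the ideal tree of table 1 if $\ell<0.067$ dB, which suggests superconducting hybrids.

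Hybrid accuracy is likely to be the hardest requirement. If the scattering matrix of the passive network deviates from the ideal by $d$ in spectral norm, the leakage amplitude is at most $3d+d/(1-d)$. This worst-case bound guarantees 30 dB isolation only for $d\le0.0078$.

Each change of port toggles $N$ transistors. Even at 10 pJ per transistor, 1024 ports switched at the 10 mHz rate of [1] would dissipate only 0.1 nW dynamically. Static gate leakage grows in proportion to $N$. For fast qubit control, or where area is limited, $m$ cascaded stages of $N^{1/m}$ ports use smaller networks at $m$ times the loss.

## 6. Conclusions

We have obtained the exact minimum insertion loss of an $N$-port multiplexer built from two-state transistors, and a corresponding limit on its thermal noise. The growth of loss with port number in series-shunt multiplexers is caused by their addressing scheme and cannot be removed by passive circuit design. With parity addressing and a short LC ladder per transistor, the transistor loss is independent of the port number and meets the large-$N$ limit from DC to the band edge. An experimental test requires an accurate low-loss hybrid network, but no new transistor technology.

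## A. Broadband response and tolerances

In setting $j$, cell $l$ reflects $\Gamma_l=r+g(-1)^{j\cdot l}$, and $S=H\,\mathrm{diag}(\Gamma_l)H$. The sum $\sum_l(-1)^{c\cdot l}$ equals $2N$ for $c=0$ and vanishes otherwise, which gives equation (4).

We express impedances in units of $Z_u$ and write $\nu=f/f_0$ and $z=1/\nu$. Then $R_{on}=k$ and $Z_0=\sqrt{1+k^2}$, and $C_{off}$ has impedance $-iX$ with $X=2z$. We set $W=Z_0+R_{on}=1/\rho_0$, so that $W-1/W=2k$.

The reactances $Y_n=T_{n-1}(z)/T_n(z)$ satisfy $Y_1=\nu$ and, by the Chebyshev recurrence,

$$\frac{1}{iY_{n+1}}=\frac{2}{i\nu}+iY_n .$$

Network 1 is thus an inductor, and network $n+1$ is an inductor in parallel with the dual of network $n$. For $n=2$ the elements are $L=Z_u/2\omega_0$ and $C=1/\omega_0Z_u$.

The cell reflections are

$$\Gamma_{on}=1-\frac{2Z_0}{W+iY},\qquad\Gamma_{off}=1-\frac{2Z_0}{W+i(Y-X)}.\tag{A1}$$

Let $b=Y(X-Y)$. The product of the two denominators is $\Delta=W^2+b+iW(2Y-X)$. Using $W^2-2Z_0W=-1$, we find

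$$g=\frac{-iZ_0X}{\Delta},\qquad r=\frac{b-1+ik(2Y-X)}{\Delta}.\tag{A2}$$

Since $(2Y-X)^2=X^2-4b$, we have $|\Delta|^2=W^2X^2+(W^2-b)^2$. At every frequency, therefore,

$$|g|^2=\rho_0^2\,\frac{1+k^2}{1+\psi^2},\qquad\psi=\frac{W^2-b}{WX}.\tag{A3}$$

It remains to show that $|\psi|\le k$ in the band. The recurrence gives $X-Y=T_{n+1}/T_n$. With the identity $T_{n-1}T_{n+1}-T_n^2=z^2-1$, this yields $b=1+(z^2-1)/T_n^2$ and

$$\psi=k\nu-\xi,\qquad\xi=\frac{b-1}{WX}=\frac{\rho_0(1+\nu)}2\,\frac{z-1}{T_n(z)^2}.\tag{A4}$$

For $z\ge1$, $T_n$ is convex with $T_n(1)=1$ and $T_n'(1)=n^2$. Hence $T_n(z)\ge1+n^2(z-1)\ge2n\sqrt{z-1}$. The condition in equation (3) reads $8n^2k\ge1$, so

$$0\le\xi\le\frac{\rho_0(1+\nu)}{8n^2}\le k(1+\nu).$$

It follows that $-k\le\psi\le k\nu\le k$. This proves equation (5), with DC included by continuity.

In the band $b\ge1$, so $|2Y-X|\le X$, and equation (A2) gives $|r|^2\le\xi^2+\rho_0^2k^2$. For $n=2$ and $k=0.0503$ this is below 0.0059, corresponding to a return loss above 22 dB.

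We turn to the tolerances. In the band $X-Y\ge X/2\ge1$. If the "off"-state resistance changes by $\delta R$ and stays non-negative, equation (A1) gives

$$|\delta\Gamma_{off}|\le\frac{2Z_0|\delta R|}{Z_0^2+1}\le|\delta R|.$$

For $|\delta R|\le k$ we obtain $|g|\ge\rho_0-k/2$, which is the value 0.67 dB quoted above. For a small change of capacitance, to first order,

$$|\delta\Gamma_{off}|\le\frac{2Z_0X}{Z_0^2+X^2/4}\,\frac{|\delta C_{off}|}{C_{off}}\le2\,\frac{|\delta C_{off}|}{C_{off}}.$$

Arbitrary cell errors add $H\,\mathrm{diag}(\delta\Gamma_l)H$ to $S$. Each column of this matrix has squared norm $\sum_l|\delta\Gamma_l|^2/2N=\sigma^2$, which bounds the total leakage.

An imperfect passive network gives $S=A+B\Lambda(I-D\Lambda)^{-1}C$, where $\Lambda=\mathrm{diag}(\Gamma_l)$. The blocks $A$, $D$, $B-H$ and $C-H$ have norm at most $d$, while $B$, $C$ and $\Lambda$ have norm at most 1. The error in $S$ is then at most $d$ from $A$, $2d$ from $B\Lambda C-H\Lambda H$, and $d/(1-d)$ from multiple reflections.

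## B. Derivation of the insertion loss limit

We apply energy conservation to superpositions of all $N$ settings. The technique, including the Gram matrix construction of section C, is borrowed from Nevanlinna–Pick interpolation [13] and the quantum adversary method [14,15]. The contrast between one-hot and parity addressing parallels that between unstructured search [16] and the Bernstein–Vazirani problem [17].

We first use the standard reduction of a two-state element [6–8]. Lossless reciprocal two-ports realise every automorphism of the unit disc of reflection coefficients, and they preserve $\kappa$. One such map sends the two states of transistor $l$ to $\pm\rho_l$, where $\kappa_l=4\rho_l/(1-\rho_l^2)$. The transistor is therefore equivalent to a reflector $\pm\rho_l$ behind the inverse two-port, which we absorb into the fixed network.

Vectors in $\mathbb C^N$ are now indexed by the setting $j$, with standard basis $e_j$. Let $\mathbf 1$ be the all-ones vector and $P=\mathbf 1\mathbf 1^T/N$. Let $D_l$ be the diagonal matrix of the signs taken by reflector $l$, and let $p_l\le p$ be the fraction of its less frequent sign. Define

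$$a_l=1-\rho_l^2,\qquad K_l=P-\rho_l^2D_lPD_l .$$

The rank-one projectors $P$ and $D_lPD_l$ satisfy $\mathrm{tr}(PD_lPD_l)=(1-2p_l)^2$. Hence $K_l$ has rank at most two and trace $a_l$, and its non-zero eigenvalues obey

$$\lambda(\lambda-a_l)=4\rho_l^2p_l(1-p_l)=\frac{a_l^2\kappa_l^2\,p_l(1-p_l)}4\le\frac{a_l^2\mu}{(\mu-1)^2}.$$

The last step uses equation (6) in the form $(\mu-1)^2/\mu=4/[\kappa^2p(1-p)]$. Solving the quadratic inequality gives

$$-\frac{a_l}{\mu-1}\,I\le K_l\le\frac{a_l\mu}{\mu-1}\,I.\tag{B1}$$

Both end points are eigenvalues when $\kappa_l=\kappa$ and $p_l=p$. The positive definite matrix $G=P+\mu(I-P)$ therefore satisfies

$$G-\rho_l^2D_lGD_l=\mu a_lI-(\mu-1)K_l\ge0.\tag{B2}$$

In each setting, send a unit wave into the common port. Let $v_i\in\mathbb C^N$ list the waves leaving device port $i$, and let $w_l\in\mathbb C^N$ list the waves incident on reflector $l$. The waves returning from that reflector are $\rho_lD_lw_l$.

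The fixed network is the same in all settings. Any linear combination of the $N$ wave patterns, with coefficients $c$, is thus a valid wave pattern of that network alone. Passivity gives

$$\sum_i|c^Tv_i|^2+\sum_l|c^Tw_l|^2\le|c^T\mathbf 1|^2+\sum_l\rho_l^2|c^TD_lw_l|^2.\tag{B3}$$

We let $c^T$ run over the rows of $G^{1/2}$ and add the inequalities. With equation (B2) and $\mathbf 1^TG\mathbf 1=N$, we obtain

$$\sum_iv_i^\dagger Gv_i\le N-\sum_lw_l^\dagger\left(G-\rho_l^2D_lGD_l\right)w_l\le N.\tag{B4}$$

Let $t_i=e_i^Tv_i$ be the transmission to port $i$ when it is selected. Perfect isolation means $v_i=t_ie_i$. Since $G_{ii}=[1+(N-1)\mu]/N$, equation (7) follows.

For arbitrary isolation, the Cauchy–Schwarz inequality gives $|t_i|^2\le(G^{-1})_{ii}\,v_i^\dagger Gv_i$. Since $(G^{-1})_{ii}=1/N+(N-1)/(N\mu)$, equation (8) follows.

For an address made of several digits, take $G$ to be the tensor product of the matrices belonging to the individual digits. Each $D_l$ acts on one factor, so $G-\rho_l^2D_lGD_l\ge0$ and equation (B4) still hold. The diagonal entries of the factors multiply, which gives the product bound.

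## C. Circuits attaining the limit

Take one reflector $\pm\rho$ for each subset of $pN$ settings, with negative sign on that subset. For one subset, choose a non-zero real null vector $w$ of the matrix in equation (B2). It is an eigenvector of $K_l$ with non-zero eigenvalue, so it lies in the span of $\mathbf 1$ and $D_l\mathbf 1$. It is therefore constant on the subset and on its complement. Define the other $w_l$ by permuting its entries.

The matrix

$$E=\sum_l\left(w_lw_l^T-\rho^2D_lw_lw_l^TD_l\right)$$

is invariant under permutations of the settings, so $E=\alpha P-\beta(I-P)$. The null vector property gives $\mathrm{tr}(GE)=0$, that is, $\alpha=(N-1)\mu\beta$. Furthermore,

$$\mathrm{tr}\,E=(N-1)(\mu-1)\beta=(1-\rho^2)\sum_l\|w_l\|^2>0.$$

By rescaling $w$ we can thus give $\beta$ any positive value. Choose $\beta=\eta_*$, the right-hand side of equation (7). Then $\alpha=N-\eta_*$ and

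$$\mathbf 1\mathbf 1^T+\rho^2\sum_lD_lw_lw_l^TD_l=\eta_*I+\sum_lw_lw_l^T.\tag{C1}$$

The left side is the Gram matrix of the $N$ incoming patterns $\big(1,\{\rho(D_lw_l)_j\}_l\big)$. The right side is that of the $N$ outgoing patterns $\big(\sqrt{\eta_*}\,e_j,\{(w_l)_j\}_l\big)$. A real isometry between their spans therefore maps each incoming pattern to its outgoing pattern. Extending it by zero gives a matrix $U$ with $\|U\|\le1$.

The scattering matrix

$$\begin{pmatrix}0&U^T\\U&0\end{pmatrix}$$

describes a passive reciprocal network. Connect output $l$ of $U$ back to input $l$ through a matched two-port with transmission $\pm\rho$. Such a two-port is a 180° hybrid terminated by two reflectors in opposite states, each made from a transistor and a lossless matching network, and each with minority fraction $p$. Because $\rho<1$, the circuit has a unique solution in every setting, which must be the pattern above. Equation (7) is thus attained. The circuit has no reflections, so cascading such stages attains the product bound.

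For equation (8), replace $\sqrt{\eta_*}\,e_j$ by $\gamma G^{-1}e_j$ with $\gamma^2=N/\mathrm{tr}\,G^{-1}$, and take $\beta=\gamma^2/\mu^2$. Then $\alpha=N-\gamma^2$ and $E=\mathbf 1\mathbf 1^T-\gamma^2G^{-2}$, so the Gram matrices again agree. The selected transmission is $\gamma^2[(G^{-1})_{jj}]^2=(G^{-1})_{jj}$, as required.

Finally, we treat the full band for $N$ a power of two. A matched divider with isolated outputs feeds arm 0 with amplitude $q=[1+(N-1)\rho_0^{-2}]^{-1/2}$, and each of $N-1$ further arms with amplitude $q/\rho_0$.

Each arm $l\ne0$ contains a matched filter $F$ and a hybrid with two cells of section 2 in opposite states, giving transmission $(-1)^{j\cdot l}gF$. Arm 0 contains a fixed matched filter $h=gF/\rho_0$. An $N\times N$ Hadamard network then delivers amplitude $\sqrt N\,qh$ to port $j$ and zero to the others. Waves reflected by the arms are absorbed on the input side.

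With $\psi$ from equation (A3), a number $\theta>0$ and a positive integer $m$, choose

$$|F|^2=\frac{1+\psi^2}{1+k^2+\zeta},\qquad\zeta=\theta+\psi^2\left(\frac{\psi^2}{k^2+\theta}\right)^m.\tag{C2}$$

Considering $\psi^2\le k^2+\theta$ and $\psi^2>k^2+\theta$ separately shows that $|F|\le1$ at all frequencies. Equation (A3) gives $|h|^2=(1+k^2)/(1+k^2+\zeta)\le1$.

Since $|F|^2$ is an even rational function of frequency, spectral factorisation supplies a stable real rational $F$. Both $F$ and $h$ are then bounded real and can be realised as passive constant-resistance lattices.

In the band $\psi^2\le k^2$, so $\zeta\to0$ uniformly when first $m\to\infty$ and then $\theta\to0$. The worst-case transmission tends to $Nq^2$. This is equation (7) at $f_0$ with $p=1/2$, which no circuit with perfect isolation can exceed.

## D. Thermal noise limit

Reflector $l$ emits a noise wave with excess occupation $a_l(n_T-n_0)$, independently of the other reflectors [18]. The amplitude with which this wave reaches device port $j$ equals the amplitude incident on reflector $l$ when a unit wave enters port $j$ of the transposed network. That network is also passive, and for a reciprocal circuit it is the original one.

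In each setting $j$, send a unit wave into port $j$ of the transposed network. Choose its phase so that the wave leaving the common port is $|t_j|$. Let $w_l$ now list the resulting waves incident on reflector $l$, so that $N\bar\varepsilon=\sum_la_l\|w_l\|^2$.

Add the $N$ wave patterns. The external inputs enter different ports and carry total power $N$, so passivity gives

$$\Big(\sum_j|t_j|\Big)^2+\sum_l|\mathbf 1^Tw_l|^2\le N+\sum_l\rho_l^2|\mathbf 1^TD_lw_l|^2.\tag{D1}$$

Using $|t_j|^2\ge\eta$ and the lower bound in equation (B1), we obtain

$$N^2\eta\le N-N\sum_lw_l^\dagger K_lw_l\le N+\frac{N^2\bar\varepsilon}{\mu-1},\tag{D2}$$

which is equation (9). For the circuit of section 2, energy conservation gives $\varepsilon=1-|g|^2-|r|^2\le1-\rho_0^2$ throughout the band.
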